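\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}

\title{Simple Lie algebras of potential symmetries\\ of evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the group classification of evolution equations with nonlocal symmetries to equations of any order and to any number of nonlocal variables. We prove that a complex simple Lie algebra occurs among the Lie symmetries of a potential system of a scalar evolution equation if and only if it is $\slie_2$, $\slie_3$, $\spl_4$ or $G_2$. The algebra $G_2$ cannot come from contact symmetries of any scalar equation, and we construct explicit equations admitting it. We also find the sharp bound on the order of the conserved densities that can produce potential symmetries. If pseudopotentials are allowed, every finite-dimensional Lie algebra occurs.
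\end{abstract}

\section{Introduction}

Lie's method finds the symmetries whose coefficients depend on the independent variables, the unknown function and its derivatives. Many equations have few of these. One way to get more is to let the coefficients depend on integrals of the unknown function.

Two constructions of this kind are in common use. Potential symmetries \cite{BRK} are Lie symmetries of the system obtained by adjoining potentials of conservation laws. Quasi-local symmetries \cite{AGI} are images of Lie symmetries of another equation under a nonlocal change of variables. Both fit into the theory of coverings \cite{KV}.

Zhdanov \cite{Z1} showed that a potential symmetry attached to one conserved density $\rho(t,x,u)$ is quasi-local: it is a contact symmetry of the equation for the potential. In \cite{Z2} he combined this with Sokolov's factorization of evolution equations \cite{Sok,SS} into a classification scheme. He applied it to second-order equations with symmetry algebras of dimension at most three. The scheme was carried to higher orders in \cite{HQZ}, and semisimple algebras of contact symmetries were studied in \cite{HZ}.

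This line of work starts from contact symmetries of a scalar equation. The only simple algebras it can reach are therefore $\slie_2$, $\slie_3$ and $\spl_4$. Popovych and Ivanova \cite{PI} asked whether there are potential symmetries that do not come from point symmetries of an equivalent equation.

Our aim is to find out what happens when the order of the equation, the order of the densities and the number of potentials are all unrestricted. We consider the equations
\begin{equation}\label{eq}
u_t=F(t,x,u,u_1,\dots,u_n),\qquad n\ge2,\qquad u_j=\partial_x^ju .
\end{equation}
The main result, Theorem \ref{simple}, is the complete list of simple algebras of potential symmetries. It contains exactly one algebra beyond the reach of the scheme of \cite{Z2}, namely $G_2$. The key step is Theorem \ref{order}: symmetries that depend essentially on $k$ nonlocal variables force the order of the densities to be at most $\max(2,k)$.

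The tools come from the geometry of rank two distributions \cite{C10,C14,DZ,DayZ,AK}. The $G_2$ symmetry of the Hilbert--Cartan equation is classical \cite{C10}, and its differential invariants were computed in \cite{KL}. Our way of writing down invariant evolution equations is a variant of those in \cite{OST,Sak}.

Section 2 develops the method and proves the general bounds. Section 3 applies it to one potential, to several potentials and to pseudopotentials. Section 4 states what remains open.

\section{Description of the method}

All objects are complex analytic and are considered near a generic point. Real analytic equations are included by complexification.

A \emph{covering} of rank $k$ of \eqref{eq} is a system
\begin{equation}\label{cov}
w_x=\rho(t,x,u,\dots,u_l,w),\qquad w_t=\sigma(t,x,u,u_1,\dots,w),\qquad w\in\C^k,
\end{equation}
that is compatible on solutions of \eqref{eq}. If $\rho$ and $\sigma$ do not depend on $w$, it is a \emph{potential system}. Otherwise the $w^i$ are called pseudopotentials. We write $D$ and $D_t$ for the total derivatives in $x$ and $t$. We always assume \emph{irreducibility}: $Df=0$ implies $f=f(t)$. For potential systems this rules out dependent conservation laws.

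Let $N_l$ be the space with coordinates $t,x,u,\dots,u_l,w$, where $l\ge1$ is at least the order of $\rho$. A \emph{Lie symmetry} of the covering is a vector field $Q$ on some $N_l$, with $Q(t)=\tau(t)$, whose prolongation preserves the span of $D$ and $D_t$. Its \emph{shadow} is
$$\varphi_Q=Q(u)-u_1Q(x)-\tau F .$$
The symmetry is \emph{nonlocal} if $\varphi_Q$ depends on $w$.

Combinations of the $\partial_{w^i}$ are called vertical. The covering is \emph{essential} if no nonzero vertical vector at a generic point annihilates all the functions $D^j\varphi_Q$, for all $Q$ and all $j\ge0$. For $k=1$ this just says that a nonlocal symmetry exists.

On each slice $t={\rm const}$ of $N_l$ the fields
\begin{equation}\label{XY}
X=\partial_x+u_1\partial_u+\dots+u_l\partial_{u_{l-1}}+\rho\cdot\partial_w,\qquad Y=\partial_{u_l}
\end{equation}
span a rank two distribution $\Delta$. Lie symmetries preserve $\Delta$, and irreducibility means that $\Delta$ is bracket generating on a generic slice.

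We call any manifold $M$ with a bracket generating rank two distribution a \emph{Monge structure}, and put $\Delta_1=\Delta$, $\Delta_{j+1}=\Delta_j+[\Delta,\Delta_j]$. For $k=0$ we get the jet space $J^l$, with the contact forms $\omega_j=du_j-u_{j+1}dx$. Passing from $l$ to $l+1$ is an instance of Cartan prolongation. It does not change the symmetry algebra, and we prolong freely.

We use four known facts.

\begin{itemize}
\item[(A)] Suppose $\dim M\ge4$ and $\rank\Delta_3=4$. Then the Cauchy characteristics of $\Delta_2$ form a line field in $\Delta$, and $M$ is the prolongation of its quotient by this line field \cite{C14,DayZ}. Repeated deprolongation ends in one of two ways. If it ends at $J^1$, we say that $M$ is of \emph{scalar type}; then $M\cong J^l$ and its symmetries are contact vector fields. Otherwise it ends at a structure with $\rank\Delta_3=5$, whose dimension we denote by $d$.

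\item[(B)] The Levi factor of a finite-dimensional algebra of contact vector fields on $J^1$ is $0$, $\slie_2$, $\slie_2\oplus\slie_2$, $\slie_3$ or $\spl_4$. In the last three cases the algebra equals its Levi factor. This is read off from Lie's classification \cite[Tables 1--4]{Olv}.

\item[(C)] Let $M$ not be of scalar type. If $d=5$, its symmetry algebra has dimension at most $14$. Equality holds only for the Hilbert--Cartan equation $z_x=u_2^2$, whose algebra is $G_2$ \cite{C10}. If $d\ge6$, the dimension is at most $2d-1$, and in the case of equality the algebra is a semidirect sum of $\gl_2$ and a Heisenberg algebra \cite{DZ}, \cite[Theorem 1.1]{DayZ}. These results are stated there over the reals. The constructions are local and apply equally to holomorphic distributions.

\item[(D)] On the infinite prolongation of $M$, the one-forms annihilating $D$ make up a free module of rank one over the differential operators in $D$ \cite{AMP}. Thus there is a form $\theta$, unique up to a factor, such that $dx$ and the Lie derivatives $\theta_j=L_D^j\theta$, $j\ge0$, form a coframe.
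\end{itemize}

By (D), every symmetry $Q$ of $M$ satisfies
\begin{equation}\label{ab}
L_Q\theta=a_Q\theta,\qquad [Q,D]=-b_QD,\qquad \theta_j(Q)=D^j\theta(Q)
\end{equation}
for some functions $a_Q$ and $b_Q$. If $\theta(Q)=0$, then $Q$ is a multiple of $D$. No nonzero multiple of $D$ is defined on a finite prolongation, so $Q=0$.

Now let $\h$ be a finite-dimensional algebra of symmetries. The functions $\theta(Q)$ for a basis of $\h$ are linearly independent, so their Wronskian is nonzero. Hence, on a high prolongation, $\h$ acts freely and transversally to $\Delta$. The local quotient $M/\h$ is again a Monge structure. Any symmetry algebra in which $\h$ is an ideal acts on $M/\h$ with kernel $\h$.

Call a submersion $\pi\colon M\to M'$ a \emph{projection} if $\pi_*$ maps each plane of $\Delta$ isomorphically onto a plane of $\Delta'$. Then $\pi_*\Delta_j=\Delta'_j$. Suppose $\rank\Delta_3=4$ and $\dim M'\ge4$. Then $\pi_*$ is an isomorphism on $\Delta_3$ and matches the characteristic line fields. So $\pi$ descends to a projection of the deprolongations, with fibres of the same dimension. This has two consequences.

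First, a projection of a structure of scalar type is of scalar type. In particular,
\begin{equation}\label{lur}
\text{if $\h\subset\h'$ and $M/\h$ is of scalar type, then so is $M/\h'$.}
\end{equation}

Second, every projection onto $J^l$ can be written as \eqref{XY}, by taking $w$ constant along the lift of $\partial_{u_l}$. For $l\ge2$, the rank of $\Delta_3$ is four exactly when $[Y,[Y,X]]=\rho_{u_lu_l}\cdot\partial_w$ vanishes. In that case a change of the variables $w$ lowers $l$ by one. For potentials this change subtracts total derivatives from the densities. We continue until $l=1$ or $\rho_{u_lu_l}\ne0$, and call the final value $l=r$ the \emph{order} of the covering. All Lie symmetries act on $N_r$, and
\begin{equation}\label{dkr}
d\le k+r+2 .
\end{equation}

If the slices of a covering are of scalar type, (A) provides coordinates $t,\bar x,v,v_{\bar x},\dots$ on its infinite prolongation. In these coordinates the covering is a scalar evolution equation for $v$, and its Lie symmetries are contact symmetries.

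In the opposite case we apply (C) on a slice. Let $Q$ preserve $t$. Then $[D_t,Q]$ is a multiple of $D$, so $p=\theta(Q)$ satisfies a linear equation $D_tp=\sum_j c_jD^jp$. Comparing orders of vanishing in $t-t_0$ shows that $p=0$ if $p$ vanishes on the slice $t=t_0$. So restriction to a slice is injective on $t$-preserving symmetries. Together with \eqref{dkr}, this proves the following.

\begin{theorem}\label{dich}
Consider a covering of \eqref{eq} of rank $k$ and order $r$. Either it is itself a scalar evolution equation, and all its Lie symmetries are quasi-local, or its $t$-preserving Lie symmetries form an algebra of dimension at most $\max(14,\,2k+2r+3)$.
\end{theorem}

Next we bound $r$. Assume that $r>\max(2,k)$. We work on $N_r$ and show that the covering is not essential.

Let $0\le j\le r-1$, and let $X_1,\dots,X_j$ be sections of $\Delta$. The class of
$$[X_1,[\dots[X_j,[X,Y]]\dots]]$$
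in $\Delta_{j+2}/\Delta_{j+1}$ depends multilinearly on the values of the $X_i$, and such classes span the quotient. Projecting to $J^r$, we see that $\omega_{r-1-j}$ annihilates $\Delta_{j+1}$ and that
\begin{equation}\label{sym}
\omega_{r-1-j}\bigl([X_1,[\dots[X_j,[X,Y]]\dots]]\bigr)=\pm\,dx(X_1)\cdots dx(X_j).
\end{equation}
Let $g_s$ be the flow of a Lie symmetry $Q$. It preserves $\Delta$. So \eqref{sym} remains true, up to a nonzero factor, with $g_s^*\omega_{r-1-j}$ and $g_s^*dx$ in place of $\omega_{r-1-j}$ and $dx$.

Suppose that some $g_s$ moves the line field spanned by $Y$, which is the kernel of $dx|_\Delta$. At a generic point, infinitely many of the covectors $g_s^*dx|_\Delta$ are then pairwise non-proportional. Their $j$-th powers span a space of dimension $j+1$. By \eqref{sym}, $\dim\Delta_{j+2}/\Delta_{j+1}\ge j+1$. Summing over $j$ gives
$$k+r+2\ \ge\ 2+\tfrac12r(r+1),\qquad\text{that is,}\qquad k\ge\tfrac12r(r-1).$$
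Since $r\ge3$, this gives $k\ge r$, contrary to our assumption.

Hence every $g_s^*dx$ is proportional to $dx$ on $\Delta$. By \eqref{sym} with $j=r-1$, the form $g_s^*\omega_0$ is proportional to $\omega_0$ on $\Delta_{r+1}$. So it annihilates every vertical vector $Z\in\Delta_{r+1}$. Differentiate in $s$. The form $d\omega_0=dx\wedge du_1$ vanishes on vertical vectors, so
\begin{equation}\label{kill}
0=(L_Q\omega_0)(Z)=Z(\omega_0(Q))=Z(\varphi_Q).
\end{equation}

Let $W_1$ be spanned by the nonzero vertical field $[Y,[Y,X]]$, and put
$$W_{j+1}=W_j+[X,W_j]+[Y,W_j].$$
Each $W_j$ is vertical and lies in $\Delta_{j+2}$. The ranks cannot exceed $k$, so $W_k$ is stable under brackets with $X$ and $Y$, and hence under brackets with $D$. Since $k+2\le r+1$, formula \eqref{kill} holds for all $Z\in W_k$. From $Z(Df)=D(Zf)-[D,Z]f$ we get by induction that $W_k$ annihilates every $D^j\varphi_Q$. The covering is therefore not essential, and we have proved the following bound.

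\begin{theorem}\label{order}
An essential covering of rank $k$ has order $r\le\max(2,k)$. If it is not a scalar evolution equation, it has at most $\max(14,\,4k+3)$ linearly independent $t$-preserving Lie symmetries.
\end{theorem}

The proof of the bound on $r$ did not use the equation $w_t=\sigma$. It applies equally to any algebra of symmetries of a single Monge structure projected onto $J^l$.

We now pass from Monge structures back to evolution equations. Let $\h$ be a finite-dimensional algebra of symmetries of $M$. Let $\g\subset\h$ be a subalgebra such that $M/\g$ is of scalar type, with jet coordinates $x,u,u_1,\dots$.

For a function $p$ of $t$ and of finitely many coordinates of the prolongation, define the field $T_p$ by
$$T_p(x)=0,\qquad \theta_j(T_p)=D^jp .$$
These are exactly the fields that annihilate $x$ and commute with $D$. So the operators $D_t=\partial_t+T_p$ give all evolutions compatible with $M$.

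For $Q\in\h$, the field $[Q,T_p]$ commutes with $D$ modulo $D$, and $\theta([Q,T_p])=Q(p)-a_Qp$. Hence $\h$ consists of symmetries of the evolution if and only if
\begin{equation}\label{rel}
Q(p)=a_Qp\qquad\text{for all }Q\in\h .
\end{equation}
By \eqref{ab}, $Q(a_{Q'})-Q'(a_Q)=a_{[Q,Q']}$. As $\h$ acts freely, Frobenius' theorem gives a nonzero solution $\lambda$ of \eqref{rel}. The general solution is
$$p=\lambda f(t,I_1,I_2,\dots),$$
where the $I_j$ are the differential invariants of $\h$ and $f$ is arbitrary.

For $Z\in\g$, the bracket $[Z,T_p]$ is a multiple of $D$ that annihilates $x$, so it is zero. Hence $F=T_p(u)$ is $\g$-invariant, and $u_t=F$ is a local evolution equation. Its order can be made as large as we wish by the choice of $f$. The structure $M$ defines a covering of it, which is a potential system if $\g$ is abelian.

Finally, for $Z\in\g$ and $Q\in\h$ we have
\begin{equation}\label{ZQ}
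Z(D^j\varphi_Q)=D^j\varphi_{[Z,Q]} .
\end{equation}
If all $D^j\varphi_Q$ vanish at a generic point, then $Q$ is tangent there to the $\g$-orbit modulo $D$, so $Q\in\g$ by freeness. Thus $Q$ is nonlocal exactly when it does not normalize $\g$.

The construction of equations with nonlocal symmetries therefore has three steps:
\begin{itemize}
\item choose a Monge structure $M$ and a finite-dimensional algebra $\h$ of its symmetries;
\item choose a subalgebra $\g\subset\h$, not an ideal, for which $M/\g$ is of scalar type;
\item solve \eqref{rel} and write down the equation $u_t=T_p(u)$.
\end{itemize}
For $t$-independent realizations, the scheme of \cite{Z2} is the case in which $M$ itself is of scalar type and $\g$ is factored out one generator at a time.

\section{Applications}

We start with one potential. Theorem \ref{order} leaves three cases.
\begin{itemize}
\item If $r=1$, the slices have dimension four and are of scalar type. Every potential symmetry is quasi-local. This includes the result of \cite{Z1}.
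\item If $r=2$, the slices are five-dimensional, with $\rank\Delta_3=5$. Conversely, the quotient of such a structure by any one symmetry is four-dimensional, hence of scalar type. So each such structure with a non-abelian symmetry algebra yields equations with potential symmetries.
\item If $r\ge3$, there are no nonlocal symmetries.
\end{itemize}

The first case gives three simple algebras. Take a contact realization in the variables $x,v$ that contains $\partial_v$, and put $u=v_x$. Then $\theta=dv-u\,dx$, and the equation is $u_t=D(\lambda f)$. We use the algebra $\langle\partial_v,v\partial_v,v^2\partial_v\rangle$, the point symmetries of $v_{xx}=0$, and the contact symmetries of $v_{xxx}=0$. In the last two cases $\lambda=v_{xx}\mu^{-2}$ and $\lambda=v_{xxx}\mu^{-3}$, where $\mu\,dx$ is the classical invariant arc length \cite{Olv,OST}. This gives
\begin{align*}
\slie_2:&\quad \lambda=u,\\
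\slie_3:&\quad \lambda=u_1^3\,(9u_1^2u_4-45u_1u_2u_3+40u_2^3)^{-2/3},\\
\spl_4:&\quad \lambda=u_2^4\,(10u_2^3u_6-70u_2^2u_3u_5-49u_2^2u_4^2+280u_2u_3^2u_4-175u_3^4)^{-3/4}.
\end{align*}

For the second case take $z_x=u_2^2$, with $\h=G_2$ and $\g=\langle\partial_z\rangle$. The form
$$\theta=dz-u_2^2\,dx-2u_2\,\omega_1+2u_3\,\omega_0$$
satisfies $\theta_1=2u_4\omega_0$, so it is the generator of (D). We have
$$d\theta=2\,\omega_1\wedge\omega_2+2\,du_3\wedge\omega_0\equiv\frac{\theta_2\wedge\theta_3}{2u_4^2}\pmod{\theta,\theta_1}.$$
By \eqref{ab}, $L_Q\theta_j\equiv(a_Q-jb_Q)\theta_j$ modulo $\theta,\dots,\theta_{j-1}$. Applying $L_Q$ to the congruence above gives
$$2\,Q(u_4)=(a_Q-5b_Q)\,u_4 .$$

Kruglikov and Llabr\'es \cite{KL} showed that the derivation $\mu^{-1}D$ commutes with $G_2$, where $\mu=R^{1/6}/u_4$ and
\begin{align*}
R={}&196u_4^5u_{10}-2352u_4^4u_5u_9-5040u_4^4u_6u_8-3255u_4^4u_7^2\\
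&+16632u_4^3u_5^2u_8+59598u_4^3u_5u_6u_7+13772u_4^3u_6^3-83160u_4^2u_5^3u_7\\
&-174735u_4^2u_5^2u_6^2+297000u_4u_5^4u_6-118800u_5^6 .
\end{align*}
They also showed that all differential invariants are generated by this derivation from one explicit invariant $I$, of order twelve in $u$. Invariance of $\mu^{-1}D$ means that $Q(\mu)=-b_Q\mu$. So $\lambda=u_4^2\mu^{-5}$ solves \eqref{rel}. The $G_2$-invariant evolutions are therefore
\begin{equation}\label{G2}
u_t=F=\frac{Dp}{2u_4},\qquad p=u_4^7R^{-5/6}f(t,I,\mu^{-1}DI,\dots),
\end{equation}
with the potential defined by
$$z_x=u_2^2,\qquad z_t=p+2u_2DF-2u_3F .$$
For constant $f\ne0$ the equation has order eleven. One of its nonlocal symmetries is
$$u_2\partial_x+\bigl(u_1u_2-\tfrac12z\bigr)\partial_u+\tfrac12u_2^2\,\partial_{u_1}+\tfrac13u_2^3\,\partial_z ,$$
with shadow $-\frac12\partial_x^{-1}(u_{xx}^2)$. By (B), no change of variables, local or not, can turn this algebra $G_2$ into contact symmetries of a scalar evolution equation.

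With one potential there are no other examples. Suppose that such a system admits $G_2$. The algebra preserves $t$, since it has no nonzero action on a line. The case $r=1$ is excluded by (B). If $r\ge3$, the shadows are local, so $G_2$ projects to contact symmetries of \eqref{eq}. The kernel of this projection is abelian, which again contradicts (B).

So $r=2$. By (C), each slice is the Hilbert--Cartan structure, and $\partial_w$ belongs to $G_2$. Sending each point to its isotropy subalgebra identifies all slices with the standard one. The potential system is thus \eqref{G2} in suitable variables, and the equation is its quotient by a one-dimensional subalgebra of $G_2$.

We turn to several potentials, and first check that the bound on $r$ is sharp. For $k=1$ this is shown by \eqref{G2}. For $k\ge2$ take the Monge equation $u_k=y_k^2$, where $y_j=\partial_x^jy$, and regard $u$ as the basic variable. The variables $y,\dots,y_{k-1}$ are equivalent to the potentials of the $k$ densities
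$$x^j\sqrt{u_k},\qquad 0\le j<k,$$
and $r=k$. Let $\g$ consist of the shifts of $y$ by polynomials of degree less than $k$. Let $\h$ be spanned by $\g$, the same shifts of $u$, and the generator of the group
$$y\mapsto y+s\,x^k/k!,\qquad u\mapsto u+2sy+s^2x^k/k! .$$
Section 2 provides $\h$-invariant evolution equations. The last generator has shadow $2y$, and its derivatives determine all the potentials. So these potential systems are essential and have $r=k$.

Now let $\s$ be a finite-dimensional simple algebra of Lie symmetries of an arbitrary potential system. We prove that $\rank\s\le2$.

If $\s$ does not preserve $t$, it embeds in the vector fields on a line, so $\s=\slie_2$. Otherwise it acts faithfully on a generic slice $M$. If $M$ is of scalar type, (B) applies. So suppose that $M$ is not of scalar type and that $\rank\s\ge3$.

The first step is a reduction to rank three. By (C), the symmetry algebra $\mathfrak a$ of $M$ is finite-dimensional. It contains $\s$ and the abelian algebra $\g_0$ of translations of the potentials, and $M/\g_0$ is a jet space. The Levi factor of $\mathfrak a$ has a simple ideal of rank at least three.

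Choose a maximal solvable subalgebra of $\mathfrak a$ containing $\g_0$. Enlarge it to the parabolic subalgebra $\mathfrak p$ given by a connected three-node piece of the Dynkin diagram. If $\mathfrak r$ is the radical of $\mathfrak p$, then
$$\h=\mathfrak p/\mathfrak r\quad\text{is one of}\quad\slie_4,\ \so_7,\ \spl_6 ,$$
and $\h$ acts faithfully on $M'=M/\mathfrak r$. Let $\g$ be a maximal abelian subalgebra of $\h$ containing the image of $\g_0$, and put $k=\dim\g$. By \eqref{lur}, $M'/\g$ is of scalar type. By (B), $M'$ is not.

The second step shows that $k$ is large. The projection $M'\to M'/\g$ is essential for $\h$. Indeed, a vertical vector at a generic point is the value of some $Z\in\g$. If it annihilates all $D^j\varphi_Q$, then \eqref{ZQ} gives $[Z,\h]\subset\g$. Hence $({\rm ad}\,Z)^2=0$, and $Z=0$ by the Jacobson--Morozov theorem.

Theorem \ref{order} and \eqref{dkr} now give $d\le k+2+\max(2,k)$ for $M'$. Since $\dim\h>14$, fact (C) requires $d\ge6$. So $k\ge2$ and $d\le2k+2$. Since $\h$ is simple, equality in (C) is impossible, and
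$$\dim\h\le2d-2\le4k+2 .$$
Thus $k\ge4$ for $\slie_4$, and $k\ge5$ for $\so_7$ and $\spl_6$.

The third step identifies $\g$ and the quotient $\mathfrak n/\g$, where $\mathfrak n$ is the normalizer of $\g$ in $\h$.
\begin{itemize}
\item Let $\h=\slie_4$. Together with the identity matrix, $\g$ spans a commutative space of dimension at least five. By Schur's theorem \cite{Jac}, $\g$ is conjugate to the upper right $2\times2$ block. So $\mathfrak n/\g=\slie_2\oplus\slie_2\oplus\C$.

\item Let $\h=\so_7$. By Malcev's theorem \cite{Mal}, abelian subalgebras have dimension at most five, and those of dimension five are conjugate to the nilradical of the stabilizer of an isotropic line. So $\mathfrak n/\g=\so_5\oplus\C=\spl_4\oplus\C$.

\item Let $\h=\spl_6$. We show below that $\g$ is the nilradical of the stabilizer of a Lagrangian subspace. So $\mathfrak n/\g=\gl_3$.
\end{itemize}

Here is the argument for $\spl_6$. If an element of $\g$ has a nonzero semisimple part, then $\g$ lies in $\gl_3$, $\gl_2\oplus\spl_2$ or $\C\oplus\spl_4$. The abelian subalgebras of these have dimension at most four. So all elements of $\g$ are nilpotent.

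Suppose that $A\in\g$ and $A^2\ne0$. Then $A$ has one of four Jordan types, with the following centralizers \cite{CM}.
\begin{itemize}
\item Type $(6)$. The centralizer has dimension three.
\item Type $(4,2)$. The centralizer has dimension five. It is not abelian, because the restriction of $A$ to one Jordan block does not commute with the element linking the two blocks.
\item Type $(4,1,1)$. The centralizer is $\slie_2\ltimes\C^2$ modulo the central plane $\langle A,A^3\rangle$. Abelian subalgebras of $\slie_2\ltimes\C^2$ have dimension at most two.
\item Type $(3,3)$. The centralizer is $\C A\oplus(\slie_2\ltimes\slie_2A^2)$. Abelian subalgebras of the second summand have dimension at most three.
\end{itemize}
In every case $k\le4$, which is impossible.

So $A^2=0$ for all $A\in\g$, and by commutativity $AB=0$ for all $A,B\in\g$. The subspace $\g\,\C^6$ is then isotropic and lies in a Lagrangian subspace $L$. Hence $\g$ maps $\C^6$ into $L$ and annihilates $L$. By maximality, $\g$ is the whole nilradical of the stabilizer of $L$.

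In all three cases, $\mathfrak n/\g$ has a Levi factor of rank two and a nonzero centre. It acts faithfully on $M'/\g$, which is of scalar type. This contradicts (B), so $\rank\s\le2$. Together with the four families constructed above, this proves the main result.

\begin{theorem}\label{simple}
A finite-dimensional complex simple Lie algebra consists of Lie symmetries of an irreducible potential system of some equation \eqref{eq} if and only if it is
$$\slie_2,\qquad\slie_3,\qquad\spl_4\qquad\text{or}\qquad G_2 .$$
Each of the four occurs with a single potential and contains nonlocal symmetries. The first three have quasi-local realizations, and $G_2$ has none.
\end{theorem}

The restriction to potentials cannot be dropped. To see this we use the kind of substitution studied in \cite{DS,Igo}. Let $N\ge3$ be odd, let $E_{ij}$ be the matrix units, and consider
$$\Psi_x=(J+qE_{N1})\Psi,\qquad J=\sum_{i=1}^{N-1}E_{i,i+1},\qquad \Psi\in SL_N .$$
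The products $J^aE_{N1}J^b$ give all matrix units. So $J$ and $E_{N1}$ generate an irreducible traceless Lie algebra containing a matrix of rank one. Such an algebra is $\slie_N$ or $\spl_N$ \cite{GQS}, and here it is $\slie_N$ because $N$ is odd.

We thus have a Monge structure with coordinates $x,q,\Psi$, on which $\h=\slie_N$ acts by right multiplication. Let $\g$ be the stabilizer of the first coordinate line. The first column of $\Psi$ is $(\psi,\psi_x,\dots,\partial_x^{N-1}\psi)$, with $\partial_x^N\psi=q\psi$. So the quotient by $\g$ is $J^{N-1}$ for the function $u=\psi_x/\psi$.

Section 2 now gives $\h$-invariant evolution equations for $u$. The parabolic subalgebra $\g$ is its own normalizer, so every element of $\h$ outside $\g$ is nonlocal.

Let $\mathfrak k$ be any finite-dimensional Lie algebra, and let $V$ be a faithful module, which exists by Ado's theorem. In $V^{\oplus\dim V}\oplus\C$, take the vector formed by a basis of $V$ and the number $1$. The line through it has zero stabilizer in $\mathfrak k$. Add one-dimensional summands to make the representation traceless and of odd dimension $N\ge3$. This embeds $\mathfrak k$ in $\slie_N$ with $\mathfrak k\cap\g=0$, and proves our last result.

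\begin{theorem}
For every finite-dimensional Lie algebra $\mathfrak k$, there is an equation \eqref{eq} with an irreducible covering on which $\mathfrak k$ acts by Lie symmetries, every nonzero element being nonlocal.
\end{theorem}

\section{Concluding Remarks}

The classification scheme based on quasi-local symmetries treats the coverings of scalar type. Theorems \ref{dich} and \ref{order} show that the other coverings are strongly constrained. For potential systems, the only simple algebra they add is $G_2$. For general coverings there is no restriction on the algebra.

Our results concern symmetries that generate transformation groups on a finite-dimensional space. They say nothing about nonlocal symmetries of Lie--B\"acklund type, such as those produced by recursion operators.

Theorem \ref{simple} lists the possible simple factors, but does not say which direct sums of them occur. We also have not determined which simple algebras occur for iterated potentials, where $\g$ is solvable rather than abelian.

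\begin{thebibliography}{99}

\bibitem{BRK} G. W. Bluman, G. J. Reid and S. Kumei, New classes of symmetries for partial differential equations, J. Math. Phys. 29 (1988), 806--811.

\bibitem{AGI} I. Sh. Akhatov, R. K. Gazizov and N. H. Ibragimov, Nonlocal symmetries. Heuristic approach, J. Soviet Math. 55 (1991), 1401--1450.

\bibitem{KV} I. S. Krasil'shchik and A. M. Vinogradov, Nonlocal trends in the geometry of differential equations, Acta Appl. Math. 15 (1989), 161--209.

\bibitem{Z1} R. Zhdanov, On group classification of evolution equations admitting non-local symmetries, arXiv:0901.3175.

\bibitem{Z2} R. Zhdanov, Nonlocal symmetries of evolution equations, arXiv:0907.1798.

\bibitem{Sok} V. V. Sokolov, On the symmetries of evolution equations, Russian Math. Surveys 43:5 (1988), 165--204.

\bibitem{SS} S. I. Svinolupov and V. V. Sokolov, Factorization of evolution equations, Russian Math. Surveys 47:3 (1992), 127--162.

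\bibitem{HQZ} Q. Huang, C. Qu and R. Zhdanov, Group-theoretical framework for potential symmetries of evolution equations, J. Math. Phys. 52 (2011), 023514.

\bibitem{HZ} Q. Huang and R. Zhdanov, Group classification of nonlinear evolution equations: semi-simple groups of contact transformations, Commun. Nonlinear Sci. Numer. Simul. 26 (2015), 184--194.

\bibitem{PI} R. O. Popovych and N. M. Ivanova, Potential equivalence transformations for nonlinear diffusion--convection equations, arXiv:math-ph/0402066.

\bibitem{C10} \'E. Cartan, Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre, Ann. Sci. \'Ecole Norm. Sup. 27 (1910), 109--192.

\bibitem{C14} \'E. Cartan, Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes, Bull. Soc. Math. France 42 (1914), 12--48.

\bibitem{DZ} B. Doubrov and I. Zelenko, On local geometry of non-holonomic rank 2 distributions, J. London Math. Soc. 80 (2009), 545--566.

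\bibitem{DayZ} N. Day and I. Zelenko, Canonical frames for bracket generating rank 2 distributions which are not Goursat, arXiv:2508.09307.

\bibitem{AK} I. Anderson and B. Kruglikov, Rank 2 distributions of Monge equations: symmetries, equivalences, extensions, Adv. Math. 228 (2011), 1435--1465.

\bibitem{KL} B. Kruglikov and A. Llabr\'es, Differential invariants of curves in $G_2$ flag varieties, arXiv:2107.03664.

\bibitem{OST} P. J. Olver, G. Sapiro and A. Tannenbaum, Invariant geometric evolutions of surfaces and volumetric smoothing, SIAM J. Appl. Math. 57 (1997), 176--194.

\bibitem{Sak} S. Sakovich, On continual classes of evolution equations, arXiv:nlin/0501038.

\bibitem{Olv} P. J. Olver, Equivalence, Invariants, and Symmetry, Cambridge University Press, 1995.

\bibitem{AMP} E. Aranda-Bricaire, C. H. Moog and J.-B. Pomet, A linear algebraic framework for dynamic feedback linearization, IEEE Trans. Automat. Control 40 (1995), 127--132.

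\bibitem{Jac} N. Jacobson, Schur's theorems on commutative matrices, Bull. Amer. Math. Soc. 50 (1944), 431--436.

\bibitem{Mal} A. I. Malcev, Commutative subalgebras of semi-simple Lie algebras, Izv. Akad. Nauk SSSR Ser. Mat. 9 (1945), 291--300.

\bibitem{CM} D. H. Collingwood and W. M. McGovern, Nilpotent Orbits in Semisimple Lie Algebras, Van Nostrand Reinhold, 1993.

\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, On equations that are related to the Korteweg--de Vries equation, Soviet Math. Dokl. 32 (1985), 361--365.

\bibitem{Igo} S. Igonin, Miura type transformations and homogeneous spaces, J. Phys. A 38 (2005), 4433--4446.

\bibitem{GQS} V. Guillemin, D. Quillen and S. Sternberg, The classification of the irreducible complex algebras of infinite type, J. Analyse Math. 18 (1967), 107--112.

\end{thebibliography}

\end{document}
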